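\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\Coker}{{\rm Coker}\,}
\newcommand{\Desc}{{\sf Desc}}
\newcommand{\co}{{\rm co}}
\newcommand{\ot}{\otimes}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\mm}{\mathfrak m}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ee}{\mathcal E}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Descent Theory without Purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
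We solve the effectivity problem for modules along a finite homomorphism $B\to A$ of commutative noetherian rings: all descent data are effective if and only if $A/B$ is a direct summand, as a $B$--module, of an $A$--module. For non-commutative rings we prove that no algorithm decides whether a morphism of finite corings induces an equivalence of comodule categories, nor whether two finite corings are Morita-Takeuchi equivalent. As applications, we determine the closed covers along which modules can always be glued, and we show that descent along the normalization of a curve is effective exactly for Arf singularities.
\end{abstract}

\maketitle

\section*{Introduction}

Descent theory asks whether a module over a ring $A$, equipped with a descent datum relative to a homomorphism $B\to A$, is extended from $B$. Such a datum is called effective. Grothendieck \cite{Gro} proved that all descent data are effective when $A$ is faithfully flat, and in the same paper he began the study of descent along finite morphisms, which are rarely flat. There effectivity can fail, even for flat modules over artinian rings \cite{Ven}. For commutative rings, the theorem of Olivier and Joyal-Tierney states that the comparison functor from $B$--modules to descent data is an equivalence if and only if $B\to A$ is pure (see \cite{Oli}, \cite{Mes}, \cite{JT}, and the survey \cite{AF}). However, purity is already necessary for this functor to be fully faithful. The theorem therefore leaves open which homomorphisms have only effective descent data. Many of them are not pure: the normalization of a node is an example, by the patching theorem of Milnor \cite{Mil} and Ferrand \cite{Fer}.

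The same distinction appears in Galois theory. Descent data are comodules over the Sweedler coring $A\ot_BA$, and since the work of Doi and Takeuchi \cite{DT} one separates the \emph{weak} structure theorem, which says that every comodule is recovered from its coinvariants, from the \emph{strong} one, which asserts an equivalence of categories. Both were carried over to corings and Galois comodules in \cite{Brz}, \cite{CDV}, and to morphisms of corings in \cite{BEG}. G\'omez-Torrecillas and Vercruysse \cite[Section 3.3]{GTV} gave necessary and sufficient conditions for both in an arbitrary bicategory. As in Beck's theorem, these include the preservation of one equalizer for each comodule. This hypothesis is usually verified by means of flatness, coseparability or a splitting of Joyal-Tierney type \cite[Sections 3.4 and 4.4]{GTV}. The question remains whether it can be replaced by an equivalent condition that one can check on the given rings and corings.

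In this paper we answer this question positively for finite homomorphisms of commutative noetherian rings, and negatively for finite corings in general. In the first situation, the Joyal-Tierney theorem says that the strong structure theorem holds if and only if $B$ is a direct summand of an $A$--module. We prove that \emph{every descent datum is effective if and only if $A/B$ is a direct summand of an $A$--module}, and that this is also equivalent to the weak structure theorem (Theorem \ref{th:main}). The proof is not a splitting argument. It rests on a count of lengths for modules over $\End_B(A\ot_BA)$, and Section \ref{se:nonfinite} shows that finiteness is essential. The criterion covers pure maps and Milnor-Ferrand pinchings at once. It also shows that modules can always be glued along a closed cover of a local scheme exactly when the cover has the running intersection property (Corollary \ref{co:cover}), and that descent along the normalization of a curve is effective exactly when its singularities are Arf (Corollary \ref{co:arf}).

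In the second situation, we show that the modules over any finitely presented algebra occur as the descent data without coinvariants of an extension of finite dimensional algebras (Theorem \ref{th:universal}). It follows that the main problem of \cite{BEG} and \cite{GTV}, namely to recognize when a push-out functor is an equivalence, is algorithmically unsolvable, even for corings with finitely many elements and with a bijective canonical map. So is the problem of Morita-Takeuchi equivalence (Corollary \ref{co:undecidable}).

All rings have a unit. We write $A/B$ for the cokernel of $B\to A$, whether or not this map is injective.

\section{Elementary definitions and notation}\label{se:definitions}

Let $B\to A$ be a ring homomorphism. We denote by $\mu:A\ot_BA\to A$ the multiplication, and we put
\[
i_1(a)=a\ot1,\qquad i_2(a)=1\ot a,\qquad d=i_2-i_1:A\to A\ot_BA.
\]
A \emph{descent datum}, or right comodule over the $A$--coring $A\ot_BA$, is a right $A$--module $X$ with a right $A$--linear map $\rho:X\to X\ot_BA$, $\rho(x)=x_{[0]}\ot x_{[1]}$, such that
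\[
x_{[0]}x_{[1]}=x,\qquad \rho(x_{[0]})\ot x_{[1]}=x_{[0]}\ot1\ot x_{[1]}.
\]
Descent data form a category $\Desc(A/B)$, in which direct sums and cokernels are computed on the underlying modules. Every right $B$--module $M$ gives a descent datum $M\ot_BA$, with $\rho(m\ot a)=m\ot1\ot a$. The descent data isomorphic to one of these are called \emph{effective}. The functor $-\ot_BA$ has a right adjoint, the functor of \emph{coinvariants}
\[
X^\co=\{x\in X\mid\rho(x)=x\ot1\}\cong\Hom_{\Desc(A/B)}(A,X).
\]
The unit and counit are
\[
\zeta_M:M\to(M\ot_BA)^\co,\quad m\mapsto m\ot1;\qquad
\nu_X:X^\co\ot_BA\to X,\quad x\ot a\mapsto xa.
\]
We say that the \emph{weak structure theorem} holds if all $\nu_X$ are bijective. If $B$ is a field and $A$ is a non-zero $B$--algebra, then $\zeta$ and $\nu$ are isomorphisms by faithfully flat descent.

Let $\Ee_A$ be the category whose objects are the finitely generated left $A$--modules and the module $A\ot_BA$, and whose morphisms are the \emph{$B$--linear} maps. In all our applications $A\ot_BA$ is itself finitely generated. The next lemma is a form of Linton's description of Eilenberg-Moore objects as functors on a Kleisli category \cite{Lin}.

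\begin{lemma}\label{le:functor}
\begin{enumerate}[(i)]
\item A descent datum $X$ defines an additive functor $G_X$ on $\Ee_A$, natural in $X$, by
\begin{equation}\label{eq:functor}
G_X(N)=X\ot_AN,\qquad G_X(g)(x\ot n)=x_{[0]}\ot g(x_{[1]}n).
\end{equation}
If $g$ is $A$--linear, then $G_X(g)=X\ot_Ag$. Moreover $G_X(i_2)=\rho$, so that $X^\co=\Ker G_X(d)$.
\item Let $B\to A$ be a homomorphism of finite dimensional algebras over a field $k$. Then $X\mapsto G_X$ is an equivalence from $\Desc(A/B)$ to the category of $k$--linear functors from $\Ee_A$ to vector spaces whose restriction to $A$--linear maps is right exact.
\end{enumerate}
\end{lemma}

\begin{proof}
$\ul{(i)}$. The formula is well defined because $\rho$ is $A$--linear and $g$ is $B$--linear. By coassociativity,
\[
G_X(h)G_X(g)(x\ot n)=x_{[0][0]}\ot h\big(x_{[0][1]}\,g(x_{[1]}n)\big)=x_{[0]}\ot hg(x_{[1]}n).
\]
The other assertions follow from the formula and the counit condition.

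$\ul{(ii)}$. Given $G$, put $X=G(A)$. By right exactness, $G(N)\cong X\ot_AN$, naturally for $A$--linear maps. Put $\rho=G(i_2)$. For a $B$--linear map $g:N\to N'$ and $n\in N$, the map $a\mapsto g(an)$ is the composite of $i_2$ with the $A$--linear map $a\ot a'\mapsto a\,g(a'n)$. Applying $G$, we find that $G(g)$ is given by \eqref{eq:functor}. The map $\rho$ is $A$--linear because $i_2$ commutes with right multiplications, and it is counital because $\mu i_2$ is the identity. It is coassociative because $ji_2=(A\ot i_2)i_2$, where $j(a\ot a')=1\ot a\ot a'$. Finally, by \eqref{eq:functor}, a natural transformation is the same as an $A$--linear map commuting with $\rho$.
\end{proof}

\section{Structure theorems for finite extensions}\label{se:finite}

Throughout this section, $B$ is a commutative noetherian ring and $A$ is a commutative $B$--algebra that is finitely generated as a $B$--module. Unadorned tensor products are over $B$, lengths $\ell(-)$ are lengths of $B$--modules, and $P=A\ot A$.

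\subsection{The splitting condition}

The map $d$ vanishes on the image of $B$, so it induces $\bar d:A/B\to P$.

\begin{lemma}\label{le:split}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item The $B$--module $A/B$ is a direct summand of an $A$--module;
\item $\bar d$ is a split monomorphism of $B$--modules;
\item $\zeta_M$ is surjective for every $B$--module $M$;
\item $\zeta_M$ is surjective for every $B$--module $M$ of finite length.
\end{enumerate}
\end{lemma}

\begin{proof}
$\ul{(i)\Leftrightarrow(ii)}$. Let $N$ be an $A$--module, and let $u:A/B\to N$ and $v:N\to A/B$ be $B$--linear maps with $vu=1$. Then $a\ot a'\mapsto v(a\,u(\ol{a'}))$ is a retraction of $\bar d$. The converse holds because $P$ is an $A$--module.

$\ul{(ii)\Rightarrow(iii)\Rightarrow(iv)}$. We have $(M\ot A)^\co=\Ker(M\ot d)$, and therefore $\Coker\zeta_M\cong\Ker(M\ot\bar d)$.

$\ul{(iv)\Rightarrow(ii)}$. Let $M$ be finitely generated and suppose that $0\neq z\in\Ker(M\ot\bar d)$. By Krull's intersection theorem, $z\notin\mm^n(M\ot A/B)$ for some maximal ideal $\mm$ and some $n$. Then (iv) fails for $M/\mm^nM$. Hence $\bar d$ is a pure monomorphism, and it splits because its cokernel is finitely presented.
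\end{proof}

Condition (ii) is preserved by base change, and it can be checked at the maximal ideals of $B$.

\subsection{Admissible modules}\label{se:admissible}

In this subsection we assume that the conditions of Lemma \ref{le:split} hold. Kernels of morphisms of descent data need not be descent data, so we work in the larger category of left modules over the finite $B$--algebra
\[
\Lambda=\End_B(P).
\]
We identify $A$ with $A\ot1\subseteq P$, and $P$ with the subalgebra of $\Lambda$ formed by the multiplication operators. The value of an operator $\lambda$ at $p$ is always written $\lambda(p)$, while $\lambda p$ is the product in $\Lambda$.

Let $e=i_1\mu\in\Lambda$. It is an idempotent which commutes with $A$, and $epe=\mu(p)e$ for all $p\in P$. We identify $\Hom_B(A,P)$ with $\Lambda e$ by $g\mapsto g\mu$. In this way $i_2,d\in\Lambda e$, and
\begin{equation}\label{eq:leibniz}
da=(1\ot a)d+d(a)e\qquad(a\in A).
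\end{equation}
Since $\bar d$ splits, we can fix an idempotent $f\in\Lambda$ with image $d(A)$. Then $fd=d$. For the same reason,
\begin{equation}\label{eq:factor}
g\in\Lambda e\ \text{ and }\ g(1)=0\quad\Longrightarrow\quad g\in\Lambda d.
\end{equation}

\begin{Definition}
For a left $\Lambda$--module $Y$, we put $Y^\co=\{x\in eY\mid dx=0\}$. We call $Y$ \emph{admissible} if it is generated by $eY$ as a $P$--module.
\end{Definition}

Quotients of admissible modules are admissible. Our aim is to show that an admissible module is generated by $Y^\co$.

\begin{lemma}\label{le:basic}
Let $Y$ be a left $\Lambda$--module.
\begin{enumerate}[(i)]
\item $PY^\co$ is a $\Lambda$--submodule of $Y$, and $(Y/PY^\co)^\co=0$.
\item $f\Lambda e=dA+f\Lambda d$.
\item If $Y$ is admissible and $x\in eY$, then there exist finitely many $a_l\in A$ and $x_l\in eY$ such that $gx=\sum_lg(a_l)x_l$ for all $g\in\Lambda e$.
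\end{enumerate}
\end{lemma}

\begin{proof}
$\ul{(i)}$. For $\lambda\in\Lambda$ and $p\in P$ we have $\lambda pe-\lambda(p)e\in\Lambda d$ by \eqref{eq:factor}. Hence, for $x\in Y^\co$, the map $P\to Y$, $p\mapsto px$, is $\Lambda$--linear. So $Y'=PY^\co$ is a sum of quotients of the $\Lambda$--module $P$. The map $d:eP\to fP$ is surjective, and therefore so is $d:eY'\to fY'$. Now let $x\in eY$ with $dx\in Y'$. Then $dx=fdx=dx'$ for some $x'\in eY'$, and $x\in x'+Y^\co\subseteq Y'$.

$\ul{(ii)}$. If $g\in f\Lambda e$, then $g(1)=d(a)$ for some $a\in A$, and $g-da\in f\Lambda d$ by \eqref{eq:factor}. The other inclusion is clear.

$\ul{(iii)}$. Since $eY$ is stable under $A\ot1$, we can write $i_2x=\sum_l(1\ot a_l)x_l$ with $x_l\in eY$. For $g\in\Lambda e$, define $\hat g\in\Lambda$ by $\hat g(a\ot a')=(a\ot1)g(a')$. Then $\hat gi_2=g$ and $\hat g(1\ot a_l)e=g(a_l)e$, where the left hand sides are products in $\Lambda$. It remains to apply $\hat g$ to the expression for $i_2x$.
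\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{le:count}
Suppose that $(B,\mm)$ is local, with algebraically closed residue field $k$. If $Y$ is a non-zero admissible module of finite length, then $Y^\co\neq0$.
\end{lemma}

\begin{proof}
Let $Y$ be a counterexample of minimal length. By Lemma \ref{le:basic}(i), every admissible module $Y_1$ of smaller length satisfies $Y_1=PY_1^\co$.

\ul{Step 1: a semisimple submodule of $Y$}. Let $Z$ be the largest $\Lambda$--submodule of $P$ with $ZY=0$. It is proper, and it contains $\mm^nP$ for large $n$. Choose a $\Lambda$--submodule $I$ with $Z\subset I\subseteq P$ such that $S=I/Z$ is simple. Both $Z$ and $I$ are ideals of $P$. We have $\mm S=0$, and $\End_\Lambda(S)=k$ by Schur's lemma. Put
\[
N=IY=I\,eY,\qquad H=\{g\in\Lambda e\mid g(A)\subseteq I\}.
\]
Then $N\neq0$ by the choice of $Z$, and $H$ is a left ideal of $\Lambda$ containing $Ie$. By Lemma \ref{le:basic}(iii) we have $N=H\,eY$, so $N$ is a $\Lambda$--submodule.

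Fix $x\in eY$. By the same lemma, the $\Lambda$--linear map $H\to N$, $g\mapsto gx$, factors through the image of $H$ in
\[
\Hom_B(A,S)=\Hom_k(A/\mm A,S).
\]
This $\Lambda$--module is a finite direct sum of copies of $S$. As $x$ varies, we conclude that the same is true for $N$. We fix an identification $N=S^m$, where $m\geq1$.

\ul{Step 2: a surjection $\theta$}. By semisimplicity, the map $g\mapsto gx$ extends to a $\Lambda$--linear map $\Hom_B(A,S)\to S^m$. Since $\End_\Lambda(S)=k$, each of its components is the evaluation at some element $\theta_j(x)\in A$. Taking $g=se$, we obtain
\begin{equation}\label{eq:theta}
sx=\big(\theta_1(x)\bar s,\ldots,\theta_m(x)\bar s\big)\qquad(s\in I),
\end{equation}
where $\bar s$ is the class of $s$ in $S$. Let $\aaa$ be the annihilator of $S$ in $A$, and let $\bar A=A/\aaa$, a non-zero finite dimensional $k$--algebra. Formula \eqref{eq:theta} determines $\theta_j(x)$ modulo $\aaa$, and it shows that
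\[
\theta=(\theta_1,\ldots,\theta_m):eY\to\bar A^m
\]
is $A$--linear. Since $I\,eY=S^m$, it also shows that $(\Coker\theta)\ot_{\bar A}S=0$. But $S$ is a faithful finitely generated module over the commutative artinian ring $\bar A$, so it has every simple $\bar A$--module as a quotient. Therefore $\theta$ is surjective.

The flip $\tau$ of $P$ belongs to $\Lambda$, and $1\ot a=\tau a\tau$. Hence $1\ot\aaa$ also annihilates $S$, so that
\begin{equation}\label{eq:flip}
(1\ot\aaa)N=0.
\end{equation}

\ul{Step 3: choice of a basis}. Let $Q=\{x\in eY\mid dx\in N\}$. It contains $eN$, and its image in $Y/N$ is $(Y/N)^\co$. By the minimality of $Y$ we have $Y=PQ+N$. Applying $e$, we find $eY=AQ$. Thus the $k$--subspace $\theta(Q)$ generates $\bar A^m$ over $\bar A$.

For each of the finitely many maximal ideals of $\bar A$, the determinant modulo this ideal is then a non-zero polynomial function on $\theta(Q)^m$. As $k$ is infinite, there exist $x_1,\ldots,x_m\in Q$ such that $\theta(x_1),\ldots,\theta(x_m)$ is a basis of $\bar A^m$. By \eqref{eq:theta}, the map
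\begin{equation}\label{eq:basis}
S^m\to N,\qquad(\bar s_1,\ldots,\bar s_m)\mapsto\sum_js_jx_j,
\end{equation}
is bijective.

\ul{Step 4: counting lengths}. Consider the $B$--submodules
\[
D=\{a\in A\mid d(a)\in I\},\qquad D_0=\{a\in A\mid d(a)\in Z\}.
\]
Since $d(A)\cap I=fI$ and $d(A)\cap Z=fZ$, we have $D/D_0\cong fS$. By \eqref{eq:leibniz}, there is a $B$--linear map $\Phi:D^m\to fN$ given by
\[
\Phi(a_1,\ldots,a_m)=d\sum_ja_jx_j=\sum_j(1\ot a_j)dx_j+\sum_jd(a_j)x_j.
\]
Suppose that $\Phi(a_1,\ldots,a_m)=0$. Then $\sum_ja_jx_j\in Y^\co=0$, and applying $\theta$ we find that all $a_j$ lie in $\aaa$. By \eqref{eq:flip}, the first sum on the right vanishes, and hence so does the second. As \eqref{eq:basis} is bijective, all $a_j$ lie in $D_0$. We have shown that $\Ker\Phi\subseteq(D_0\cap\aaa)^m$. Now $1\in D_0$ and $1\notin\aaa$, so
\[
m\,\ell(fS)=\ell(fN)\geq m\,\ell\big(D/(D_0\cap\aaa)\big)\geq m\big(\ell(fS)+1\big).
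\]
This is a contradiction.
\end{proof}

We now remove all the extra hypotheses of Lemma \ref{le:count}.

\begin{proposition}\label{pr:generated}
Every admissible $\Lambda$--module $Y$ satisfies $Y=PY^\co$.
\end{proposition}

\begin{proof}
By Lemma \ref{le:basic}(i), it suffices to derive a contradiction from the existence of an admissible $Y\neq0$ with $Y^\co=0$. Let $p_1,\ldots,p_n$ generate $P$ over $B$. The hypotheses say that $(p_l)_l:(eY)^n\to Y$ is surjective and that $d:eY\to fY$ is injective. Dually, the right $\Lambda$--module $F=Y^+=\Hom_{\mathbb Z}(Y,\mathbb Q/\mathbb Z)$ has the following properties:
\begin{enumerate}[(a)]
\item the map $F\to(Fe)^n$, $y\mapsto(yp_le)_l$, is injective;
\item the map $Ff\to Fe$, $y\mapsto yd$, is surjective.
\end{enumerate}

We first find a finitely generated module with these properties. Let $F_0\subseteq Y^+$ be a non-zero cyclic $\Lambda$--submodule. It is finitely generated over $B$, so there is a finitely generated $B$--submodule $W\subseteq Y^+f$ with $Wd=F_0e$. Put $F=F_0+W\Lambda$. This module inherits (a) from $Y^+$. By Lemma \ref{le:basic}(ii), and because $F_0eA=F_0e$,
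\[
Fe=F_0e+Wf\Lambda e=F_0e+WdA+Wf\Lambda d=Wd+Wf\Lambda d\subseteq Ffd.
\]
So $F$ satisfies (b) as well.

Let $\mathfrak p$ be minimal in the support of the $B$--module $F$. By \cite[$0_{\rm III}$, 10.3.1]{EGA}, there is a flat local homomorphism $B_{\mathfrak p}\to B'$ of noetherian local rings such that $\mathfrak pB'$ is the maximal ideal and $B'/\mathfrak pB'$ is algebraically closed. Then $F\ot B'$ is a non-zero module of finite length over $B'$. It is a right module over $\Lambda\ot B'=\End_{B'}(P\ot B')$, and it satisfies (a) and (b) by flatness. Its Matlis dual contradicts Lemma \ref{le:count} for the homomorphism $B'\to A\ot B'$.
\end{proof}

\subsection{The weak structure theorem}

The following theorem is the counterpart, for effectivity alone, of the Joyal-Tierney theorem for finite maps.

\begin{theorem}\label{th:main}
Let $B\to A$ be a finite homomorphism of commutative noetherian rings. The following statements are equivalent.
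\begin{enumerate}[(i)]
\item The $B$--module $A/B$ is a direct summand of an $A$--module;
\item the sequence $M\to M\ot A\xrightarrow{M\ot d}M\ot A\ot A$ is exact for every $B$--module $M$;
\item the weak structure theorem holds;
\item every descent datum is effective;
\item every descent datum of finite length is effective.
\end{enumerate}
In this case, $(-)^\co$ is an equivalence from $\Desc(A/B)$ to the category of those $B$--modules that embed in an $A$--module.
\end{theorem}

\begin{proof}
$\ul{(i)\Leftrightarrow(ii)}$. This is contained in Lemma \ref{le:split}.

$\ul{(i)\Rightarrow(iii)}$. For a descent datum $X$, Lemma \ref{le:functor} makes $Y_X=X\ot_AP$ into a left $\Lambda$--module, naturally in $X$. We have $eY_X=X$ and $Y_X^\co=X^\co$, and $P$ acts by multiplication on the second factor. Hence $Y_X$ is admissible, and $Y_X=PX^\co$ by Proposition \ref{pr:generated}. Applying $e$, we see that $\nu_X$ is surjective.

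Put $X'=X^\co\ot A$ and $K=\Ker\nu_X\subseteq X'$. Let $Y$ be the kernel of the $\Lambda$--linear map $Y_{X'}\to Y_X$. Then $eY=K$, and $Y=PK$ by right exactness of $-\ot_AP$. So $Y$ is admissible, and by Proposition \ref{pr:generated} the $A$--module $K$ is generated by $K\cap X'^{\,\co}$. By (ii), every element of $X'^{\,\co}$ has the form $x\ot1$ with $x\in X^\co$. Since $\nu_X(x\ot1)=x$, we get $K\cap X'^{\,\co}=0$, and $K=0$.

$\ul{(iii)\Rightarrow(iv)\Rightarrow(v)}$. Trivial.

$\ul{(v)\Rightarrow(i)}$. By Lemma \ref{le:split}, we have to show that $\zeta_M$ is surjective when $M$ has finite length. We may assume that $(B,\mm)$ is local, and we argue by induction on $\ell(M)$. Put $X=M\ot A$. Replacing $M$ by its image in $X$ does not change $X$, so we may assume that $M\subseteq X$. If $\mm M=0$, we conclude by descent over the field $B/\mm$.

Otherwise choose $0\neq v\in\mm M$ with $\mm v=0$, and put $L=vA$. Then $L\subseteq\mm X$, $\mm L=0$ and $X/L=(M/Bv)\ot A$. By induction, $(X/L)^\co$ is the image of $M$. Hence $X^\co=M+W$, where $W=L\cap X^\co$, and it remains to prove that $W\subseteq M$.

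Let $w_1,\ldots,w_n$ generate $W$ over $B$, and let $w=(w_1,\ldots,w_n)\in(X^n)^\co$. We claim that the $A$--module $wA$ is generated by elements of $M^n$. The descent datum $X_1=X^n/wA$ has finite length. By (v) we have $X_1=M_1\ot A$, where we may take $M_1\subseteq X_1^\co$. Let $F\to M^n$ be a minimal free cover, and let $\alpha:F\ot A\to X^n\to X_1$ be the induced surjection. Since $wA\subseteq\mm X^n$, the map $\alpha$ is bijective modulo $\mm$. By descent over $B/\mm$, we obtain
\[
F/\mm F\cong(X_1/\mm X_1)^\co\cong M_1/\mm M_1.
\]
Let $(u_j)$ be a minimal system of generators of $M_1$. Since $((X/L)^n)^\co$ is the image of $F$, we can write $u_j=\alpha(\phi_j)+l_j$ with $\phi_j\in F$ and $l_j\in L^n/wA$. The $l_j$ lie in $\mm X_1$, so $(\phi_j)$ is a basis of $F$. Let $\beta:F\ot A\to X_1$ be the $A$--linear map with $\beta(\phi_j)=u_j$. It is induced by a surjection $F\to M_1$, so $\Ker\beta$ is generated by elements of $F$. The kernels of $\alpha$ and $\beta$ both lie in $\mm(F\ot A)$. On this submodule $\alpha$ and $\beta$ agree, because $\mm l_j=0$. Hence $\Ker\alpha=\Ker\beta$. As the image of $\Ker\alpha$ in $X^n$ is $wA$, the claim follows.

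Thus there are $c_1,\ldots,c_r\in A$ with $wc_t\in M^n$ and $wA=\sum_twc_tA$. In particular $Wc_t\subseteq M\cap L\subseteq W$. So the $c_t$ belong to the $B$--subalgebra $A_1=\{a\in A\mid Wa\subseteq W\}$, which also contains the annihilator $\mathfrak b$ of $W$. We have $\sum_tc_tA+\mathfrak b=A$, and $A$ is integral over $A_1$. By lying over, $\sum_tc_tA_1+\mathfrak b=A_1$. Therefore $W=\sum_tWc_t\subseteq M$.

For the last assertion, (iii) says that $(-)^\co$ is fully faithful. Its essential image consists of the modules $M$ for which $\zeta_M$ is bijective. By (ii), this means that $M\to M\ot A$ is injective, that is, that $M$ embeds in an $A$--module.
\end{proof}

\begin{remark}
The equivalent conditions of Theorem \ref{th:main} are local on ${\rm Spec}\,B$, so the theorem applies to quasi-coherent sheaves along any finite morphism of locally noetherian schemes. They hold on an open set, namely where the single map $\bar d$ is locally a split monomorphism.\qed
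\end{remark}

\section{Equivalences between comodule categories of finite corings}\label{se:undecidable}

Ring homomorphisms $B\to A'\to A$ give a morphism of corings $A'\ot_BA'\to A\ot_BA$. Its push-out functor, in the sense of \cite{BEG} and \cite[Section 3.1]{GTV}, is
\[
-\ot_{A'}A:\Desc(A'/B)\to\Desc(A/B).
\]
The canonical map $A\ot_{A'}(A'\ot_BA')\ot_{A'}A\to A\ot_BA$ is always bijective. We will show that the remaining conditions for this functor to be an equivalence can encode an arbitrary finitely presented algebra.

Throughout this section, $k$ is a field and $R$ is a finitely presented $k$--algebra. The first lemma adapts the construction of Neeman, Ranicki and Schofield \cite{NRS}, who realize $R$, up to Morita equivalence, as a universal localization of a finite dimensional algebra.

\begin{lemma}\label{le:modules}
From a finite presentation of $R$ one can construct a finite dimensional hereditary algebra $B$, finite dimensional left $B$--modules $E_1,E_2,E_3$, and maps $t_0,t_1:E_1\to E_2$ and $t_0:E_2\to E_3$ with the following properties.
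\begin{enumerate}[(i)]
\item $\Hom_B(E_i,B)=0$ for $i=1,2,3$;
\item the maps $(t_0,t_1):E_1\oplus E_1\to E_2$ and $t_0:E_2\to E_3$ are injective;
\item the category of $k$--linear functors from the full subcategory $\{E_1,E_2,E_3\}$ to vector spaces that invert both maps $t_0$ is equivalent to the category of left $R$--modules, by evaluation at $E_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By introducing generators for products, we may assume that the relations $r_j$ have degree at most $2$, and that there is at least one. For each $j$, add generators $u_j,v_j$ and relations $u_jv_j-1$ and $v_j^2-v_j$, which force $u_j=v_j=1$, and replace $r_j$ by $r_j+v_ju_j-1$. We obtain a presentation with generators $t_1,\ldots,t_n$ in which the quadratic parts of the relations are linearly independent.

Let $T$ be the vector space with basis $t_0,t_1,\ldots,t_n$. Let $J\subseteq T\ot_kT$ be spanned by the elements $t_0\ot t_i-t_i\ot t_0$ and by the relations, homogenized with $t_0$. By the independence of the quadratic parts, $J\cap(t_0\ot T)=0$. Let $L$ be the triangular algebra with primitive idempotents $e_1,e_2,e_3$ whose non-zero components are
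\[
e_iLe_i=k,\qquad e_2Le_1=e_3Le_2=T,\qquad e_3Le_1=(T\ot_kT)/J.
\]
The right modules $E_i=e_iL$, with the maps given by left multiplication, satisfy (ii). A functor on them is a left $L$--module. If both maps $t_0$ are invertible on such a module, we use them to identify its three components. The elements of $J$ then say that $t_i$ acts in the same way at both stages, and that the relations of $R$ hold. This gives (iii).

Let $B$ be the path algebra of the quiver with two vertices and with parallel arrows indexed by a basis of $L$ that contains $1$. A right $L$--module $N$ gives a representation with $N$ at both vertices. This is an exact and fully faithful functor, by which we regard the $E_i$ as left $B$--modules. Since $B$ is hereditary, a non-zero map $E_i\to B$ would give a non-zero projective direct summand of $E_i$. This is impossible, because the arrow $1$ acts bijectively on $E_i$, and on no non-zero projective module.
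\end{proof}

\begin{theorem}\label{th:universal}
From a finite presentation of $R$ one can construct homomorphisms $B\to A'\to A$ of finite dimensional $k$--algebras, with $B\to A$ a split monomorphism of left $B$--modules, such that the following statements hold.
\begin{enumerate}[(i)]
\item The full subcategory of $\Desc(A/B)$ formed by the objects with $X^\co=0$ is equivalent to the category of left $R$--modules;
\item $A$ is a generator of $\Desc(A/B)$ if and only if $R=0$;
\item the push-out functor $\Desc(A'/B)\to\Desc(A/B)$ is an equivalence if and only if $R=0$;
\item if $R\neq0$ and $R$ has no non-zero finite dimensional modules, then there is no $k$--linear equivalence between $\Desc(A'/B)$ and $\Desc(A/B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $B$ and the $E_i$ from Lemma \ref{le:modules}. Let $\Cc$ be the category of direct summands of finite direct sums of the $B$--modules $B,E_1,E_2,E_3$. Put $V''=E_2\oplus E_3$, and choose a surjection $F\to V''$ with $F$ free of finite rank. Define
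\[
V=E_1\oplus E_2\oplus F,\qquad V_1=V\oplus E_1.
\]
We map $V$ onto $V''$ by $t_0\oplus t_0$ and the chosen surjection, and we extend this map to $V_1$ by $t_1:E_1\to E_2$. This gives exact sequences
\[
\xi:\ 0\to V'\to V\to V''\to0,\qquad\xi_1:\ 0\to V_1'\to V_1\to V''\to0.
\]
By Lemma \ref{le:modules}(ii), both kernels embed in $F$, so they are projective. They are non-zero, since $V''$ has no non-zero projective summand. Now let
\[
A=\{a\in\End_k(V)\mid aV'\subseteq V'\},\qquad A_1=\{a\in\End_k(V_1)\mid aV_1'\subseteq V_1'\},
\]
and $A'=A\times A_1$. The algebra $B$ maps to $A'$ through its actions on $V$ and $V_1$, and $A'\to A$ is the projection.

The algebra $A$ is Morita equivalent to the algebra of triangular $2\times2$ matrices. Its indecomposable left modules are the projective modules $V'$, $V$ and the module $V''$. Hence $\Ee_A$ is equivalent to a full subcategory of $\Cc$ whose idempotent completion is $\Cc$. Moreover, a $k$--linear functor $G$ is right exact on $A$--modules if and only if $G(V')\to G(V)\to G(V'')\to0$ is exact. In this case we say that $G$ is right exact on $\xi$. The same remarks apply to $A_1$.

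By Lemma \ref{le:functor}(ii), we can therefore identify $\Desc(A/B)$ with the category of $k$--linear functors on $\Cc$ that are right exact on $\xi$. Likewise, $\Desc(A'/B)$ is the full subcategory of those that are also right exact on $\xi_1$. The push-out functor restricts $G_X$ from $A'$--modules to $A$--modules, so it becomes the inclusion.

Let $v$ be a basis element of $F$ and $\pi:V\to B$ the corresponding coordinate. Then $s(a)=\pi(av)$ is a left $B$--linear retraction of $B\to A$. The map $h(a\ot a')=-a\,s(a')$ satisfies $hd(a)=a-s(a)$. It follows that $X^\co=\Ker G_X(d)=G_X(B)$. The same holds for $A'$. Under this identification, $\nu_X$ is the value at $A$ of the natural transformation $G_X(B)\ot_B-\to G_X$. For $G\in\Desc(A/B)$, put
\[
\ol G=\Coker\big(G(B)\ot_B-\to G\big).
\]
Then $\ol G(B)=0$, and $\ol G$ is right exact on every short exact sequence on which $G$ is. We have $\ol G_X=0$ if and only if $X$ is generated by its coinvariants.

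$\ul{(i)}$. By Lemma \ref{le:modules}(i), a functor on $\Cc$ that vanishes on $B$ is the same as a functor on $\{E_1,E_2,E_3\}$. It vanishes on $V'$ and $F$, so it is right exact on $\xi$ if and only if it inverts both maps $t_0$. Now apply Lemma \ref{le:modules}(iii).

$\ul{(ii)}$. If $R=0$, then $\ol G=0$ for all $G$ by (i), so $A$ is a generator. If $R\neq0$, then there is a non-zero $X$ with $\Hom(A,X)=X^\co=0$.

$\ul{(iii)}$. By (i), it suffices to show that $G\in\Desc(A/B)$ is right exact on $\xi_1$ if and only if $\ol G=0$. Suppose that $G$ is right exact on $\xi_1$. Then $\ol G(V)\to\ol G(V'')$ and $\ol G(V\oplus E_1)\to\ol G(V'')$ are both bijective. Hence $\ol G(E_1)=0$, and $\ol G=0$ by Lemma \ref{le:modules}(iii).

Conversely, if $\ol G=0$, then $G$ is a quotient of a tensor functor, so it preserves surjections. In particular, $G(V_1)\to G(V'')$ and $G(V_1')\to G(E_1)$ are surjective, the projection $V_1'\to E_1$ being onto. An element of the kernel of $G(V)\oplus G(E_1)\to G(V'')$ can therefore be moved into $G(V)$ by subtracting an element coming from $G(V_1')$. It then comes from $G(V')$, and $V'\subseteq V_1'$. So $G$ is right exact on $\xi_1$.

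$\ul{(iv)}$. By the proof of (iii), $A'$ is a generator of $\Desc(A'/B)$, and $\Hom(A',-)=(-)^\co$ preserves direct sums. Given a $k$--linear equivalence, we obtain a generator $U$ of $\Desc(A/B)$ such that $\Hom(U,-)$ preserves direct sums.

Consider the cofree comodule $I=\Hom_k(A,k)\ot_BA$. For every vector space $W$ and every descent datum $X$, we have $\Hom(X,W\ot_kI)\cong\Hom_k(X,W)$. Hence $k^{\mathbb N}\ot_kI$ is the product of countably many copies of $I$. Applying $\Hom(U,-)$, we find that the canonical map $k^{\mathbb N}\ot_kU^*\to(U^*)^{\mathbb N}$ is bijective, where $U^*=\Hom_k(U,k)$. This forces $U$ to be finite dimensional.

Then $\ol G_U$ corresponds to a finite dimensional $R$--module, and it is zero. So $U$ is generated by its coinvariants, and it has no non-zero morphism to an object with $X^\co=0$. By (i) there is such an object $X\neq0$, which is impossible since $U$ is a generator.
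\end{proof}

By a \emph{finite coring} we mean a coring with finitely many elements over a ring with finitely many elements.

\begin{corollary}\label{co:undecidable}
Fix a prime $p$. For finite corings of characteristic $p$, none of the following questions is decidable by an algorithm.
\begin{enumerate}[(i)]
\item Given a morphism of corings with bijective canonical map, is its push-out functor an equivalence?
\item Given two corings, are their categories of right comodules equivalent?
\item Given a ring extension $B\subseteq A$, is $A$ a generator of $\Desc(A/B)$?
\end{enumerate}
\end{corollary}

\begin{proof}
Let $k=\mathbb F_p$, so that all equivalences are $k$--linear. By the Novikov-Boone theorem \cite[Chapter 12]{Rot}, there is a finitely presented group $\Gamma$ with unsolvable word problem. For a word $w$, let $R_w$ be obtained from the group algebra $k\Gamma$ by freely adjoining elements $u,v,u',v'$ subject to
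\[
u(w-1)v=1,\qquad u'v'=1,\qquad u'v=0.
\]
On a finite dimensional module, $v$ is bijective, so that $u'=0$ and the module is zero. If $w=1$ in $\Gamma$, then $R_w=0$.

If $w\neq1$, let $W=W_1\oplus W_2$, where each $W_i$ is a free $k\Gamma$--module of countably infinite rank. As $w-1$ has infinite rank on $W_1$, there is a linear map $v:W\to W_1$ such that $(w-1)v$ is injective. Let $u$ be a left inverse of $(w-1)v$. Let $v':W\to W_2$ be a linear bijection, and let $u'$ be its inverse, extended by zero on $W_1$. Then $W$ is an $R_w$--module, so $R_w\neq0$.

By Theorem \ref{th:universal} applied to $R_w$, each of the three questions has a positive answer exactly when $w=1$.
\end{proof}

\begin{remark}
If a finite coring is flat as a left module, then its right comodules are the modules over a finite ring (see \cite[Section 19]{BW}), and question (ii) reduces to Morita theory. So the undecidability is caused by the absence of flatness. Theorem \ref{th:universal} also shows that Theorem \ref{th:main} fails for non-commutative rings: there $A/B$ is a direct summand of $A$ as a left $B$--module, but a non-zero descent datum with $X^\co=0$ is not effective.\qed
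\end{remark}

\section{Examples}\label{se:examples}

We return to commutative rings, and apply Theorem \ref{th:main} to some classical descent problems.

\subsection{Pure extensions and pinchings}

If a finite homomorphism $B\to A$ of noetherian rings is pure, then $A\cong B\oplus A/B$ and every $B$--module embeds in an $A$--module. We recover the Joyal-Tierney theorem for finite maps. More generally, let $\mathfrak c$ be an ideal of $A$ that is contained in a subring $B$, and suppose that $B/\mathfrak c\to A/\mathfrak c$ is pure. Then $A/B$ is a direct summand of $A/\mathfrak c$, so all descent data are effective. This is the situation of the patching theorem of \cite{Mil} and \cite{Fer}. It includes the normalization of a node or of an ordinary cusp.

\subsection{Closed covers}

Let $I_1,\ldots,I_n$ be proper ideals of a noetherian local ring $B$, and let $A=\prod_iB/I_i$. A descent datum is a family of modules over the rings $B/I_i$, with isomorphisms over the rings $B/(I_i+I_j)$ that satisfy the cocycle condition. It is effective when the family can be glued to a $B$--module.

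\begin{corollary}\label{co:cover}
All such families can be glued if and only if the ideals can be numbered in such a way that, for each $j>1$, there exists $l(j)<j$ with
\[
I_{l(j)}\subseteq I_j+(I_1\cap\cdots\cap I_{j-1}).
\]
\end{corollary}

\begin{proof}
Given such a numbering, consider the surjection
\[
A/B\to\bigoplus_{j>1}B/(I_j+I_{l(j)}),\qquad(a_i)_i\mapsto(a_j-a_{l(j)})_j.
\]
Let $(a_i)_i$ represent an element of its kernel. If $a_1=\cdots=a_{j-1}=0$, the hypothesis allows us to make $a_j=0$ as well, by subtracting an element of $I_1\cap\cdots\cap I_{j-1}$. Hence the map is bijective. Its target is an $A$--module, so Theorem \ref{th:main} applies.

Conversely, suppose that all descent data are effective. Then $\bar d$ splits. The decomposition $P=\bigoplus_{(i,j)}B/(I_i+I_j)$ is finite and its terms have local endomorphism rings, so it complements direct summands \cite[Corollary 12.7]{AnF}. Hence there is a set $T$ of pairs such that $\bar d$ induces an isomorphism
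\[
A/B\cong\bigoplus_{(i,j)\in T}B/(I_i+I_j).
\]
Reducing modulo the maximal ideal, we see that $T$ is the set of edges of a tree on $\{1,\ldots,n\}$. Number the vertices so that each $j>1$ is adjacent to exactly one $l(j)<j$. Remove the edge between $j$ and $l(j)$, and let $\chi\in A$ be the idempotent of the component that contains $j$. This component contains no $i<j$. The class of $\chi$ in $A/B$ has only one non-zero coordinate, so it is annihilated by $I_{l(j)}$. Thus, for $t\in I_{l(j)}$, the element $t\chi$ is the image of some $b\in B$. We have $b\in I_i$ for all $i<j$, and $t-b\in I_j$.
\end{proof}

Geometrically, each closed subscheme must meet the union of the preceding ones, scheme-theoretically, inside a single one of them. This is the analogue of the running intersection property that governs the gluing of probability measures \cite{Vor} and of relations in a database \cite{BFMY}. At the origin, it holds for the three coordinate axes in space. It fails for the three coordinate planes, and for three concurrent lines in a plane.

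\subsection{Normalization of curves}

Let $(B,\mm)$ be a reduced noetherian local ring of dimension one, whose normalization $A$ is finite over $B$. Recall that $B$ is an \emph{Arf ring} if all the local rings obtained from it by repeatedly blowing up closed points, including $B$ itself, have embedding dimension equal to their multiplicity \cite[Theorem 2.2]{Lip}. We use two facts from \cite{Lip}. First, if $B$ is Arf and $B_1\subseteq A$ is the blow-up of $\mm$, then $\mm=xB_1$ for a non-zero-divisor $x$, and the localizations of $B_1$ at its maximal ideals are Arf. Second, if $B$ is \emph{strictly closed}, that is, if $B=\Ker d$, then $B$ is Arf (a result of Zariski, \cite[Proposition 4.5]{Lip}).

\begin{corollary}\label{co:arf}
Every descent datum along the normalization $B\to A$ is effective if and only if $B$ is an Arf ring.
\end{corollary}

\begin{proof}
If all descent data are effective, then Theorem \ref{th:main}(ii) with $M=B$ says that $B$ is strictly closed. Hence $B$ is Arf.

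Conversely, let $B$ be Arf. We verify Theorem \ref{th:main}(i) by induction on the length of $A/B$. If $B\neq A$, then $B\neq B_1$. By induction, and since the condition is local, $A/B_1$ is a direct summand, over $B_1$, of a finitely generated $A$--module $A^r/K$. Put $N=A^r/xK$, so that $xN\cong A^r/K$. We also have $x(A/B)\cong xA/xB_1\cong A/B_1$.

Let $M$ and $M'$ each be one of the $B$--modules $A/B$ and $N$. Then $\mm M=xM$ is a $B_1$--module, with $b(xm)=(xb)m$, and similarly for $M'$. Every $B_1$--linear map $u:xM\to xM'$ extends to a $B$--linear map $M\to M'$. Indeed, let $(m_j)$ be a minimal system of generators of $M$, and choose $m_j'\in M'$ with $xm_j'=u(xm_j)$. Any relation between the $m_j$ has the form $\sum_j(xb_j)m_j=0$ with $b_j\in B_1$, and then
\[
\sum_j(xb_j)m_j'=u\Big(\sum_jb_j(xm_j)\Big)=0.
\]
So $m_j\mapsto m_j'$ defines the extension.

We obtain maps $g:A/B\to N$ and $h:N\to A/B$ such that $hg$ is the identity on $\mm(A/B)$. Then $1-hg$ factors through a finite dimensional vector space over $B/\mm$. Hence $A/B$ is a direct summand of $N\oplus(B/\mm)^s$ for some $s$. As $B/\mm$ is a direct summand of the $A$--module $A/\mm A$, the proof is complete.
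\end{proof}

Taking $M=B$ in Theorem \ref{th:main}(ii), we recover that Arf rings with finite normalization are strictly closed. This was conjectured by Zariski, and proved in \cite{Lip} for rings containing a field and in \cite{Arf} in general.

\subsection{A homomorphism that is not finite}\label{se:nonfinite}

The implication $(ii)\Rightarrow(iv)$ of Theorem \ref{th:main} fails for algebras of finite type, even over an artinian ring. Let $k$ be a field, $B=k[x,y]/(x,y)^2$ and $A=A_1\times A_2$, where
\[
A_1=k[t,x]/(x^2)\ \text{ with }y=tx,\qquad A_2=k[s,y]/(y^2)\ \text{ with }x=sy.
\]
These are the two charts of the doubled exceptional curve $Z$ in the blow-up of the plane at the origin. From the exact sequence
\[
0\to\mathcal O_{\mathbb P^1}(1)\to\mathcal O_Z\to\mathcal O_{\mathbb P^1}\to0
\]
we get $H^0(Z,\mathcal O_Z)=B$ and $H^1(Z,\mathcal O_Z)=0$. As $Z$ is covered by two affine open sets, $H^1$ vanishes on all quasi-coherent quotients of free sheaves. Using a free presentation, it follows that $M\to H^0(Z,M\ot_B\mathcal O_Z)$ is surjective for every $B$--module $M$. A coinvariant element of $M\ot_BA$ defines such a global section, so (ii) holds.

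Now consider the ideal $J=yA_1\times xA_2$. The elements $x$ and $y$ generate the same ideal of $A_1\ot_BA_2$. Hence $i_1(J)$ and $i_2(J)$ generate the same ideal of $A\ot_BA$, and $A/J$ is a descent datum. Suppose that $A/J\cong M\ot_BA$. Reducing modulo the nilpotent ideal $(x,y)$, we see that $M$ is cyclic. Comparing annihilators, we find that $J$ is generated by $J\cap B$. But $J\neq0$ and $J\cap B=0$, so $A/J$ is not effective.

\begin{thebibliography}{99}

\bibitem{AnF} F. W. Anderson and K. R. Fuller, \emph{Rings and categories of modules}, 2nd ed., Springer, 1992.

\bibitem{AF} Y. Andr\'e and L. Fiorot, On the canonical, fpqc, and finite topologies on affine schemes. The state of the art, arXiv:1912.04957.

\bibitem{BFMY} C. Beeri, R. Fagin, D. Maier and M. Yannakakis, On the desirability of acyclic database schemes, \emph{J. ACM} 30 (1983), 479--513.

\bibitem{Brz} T. Brzezi\'nski, The structure of corings. Induction functors, Maschke-type theorem, and Frobenius and Galois-type properties, \emph{Algebr. Represent. Theory} 5 (2002), 389--410.

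\bibitem{BEG} T. Brzezi\'nski, L. El Kaoutit and J. G\'omez-Torrecillas, The bicategories of corings, \emph{J. Pure Appl. Algebra} 205 (2006), 510--541.

\bibitem{BW} T. Brzezi\'nski and R. Wisbauer, \emph{Corings and comodules}, Cambridge University Press, 2003.

\bibitem{CDV} S. Caenepeel, E. De Groot and J. Vercruysse, Galois theory for comatrix corings: descent theory, Morita theory, Frobenius and separability properties, \emph{Trans. Amer. Math. Soc.} 359 (2007), 185--226.

\bibitem{Arf} E. Celikbas, O. Celikbas, C. Ciuperc\u a, N. Endo, S. Goto, R. Isobe and N. Matsuoka, On the ubiquity of Arf rings, arXiv:2006.01330.

\bibitem{DT} Y. Doi and M. Takeuchi, Hopf-Galois extensions of algebras, the Miyashita-Ulbrich action, and Azumaya algebras, \emph{J. Algebra} 121 (1989), 488--516.

\bibitem{Fer} D. Ferrand, Conducteur, descente et pincement, \emph{Bull. Soc. Math. France} 131 (2003), 553--585.

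\bibitem{GTV} J. G\'omez-Torrecillas and J. Vercruysse, Galois theory in bicategories, arXiv:0711.3642.

\bibitem{Gro} A. Grothendieck, Technique de descente et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique I, \emph{S\'eminaire Bourbaki} 190 (1959/60).

\bibitem{EGA} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie, \emph{Publ. Math. IH\'ES} 11 (1961).

\bibitem{JT} G. Janelidze and W. Tholen, Facets of descent III: monadic descent for rings and algebras, \emph{Appl. Categ. Structures} 12 (2004), 461--477.

\bibitem{Lin} F. E. J. Linton, An outline of functorial semantics, in \emph{Lecture Notes in Math.} 80, Springer, 1969, 7--52.

\bibitem{Lip} J. Lipman, Stable ideals and Arf rings, \emph{Amer. J. Math.} 93 (1971), 649--685.

\bibitem{Mes} B. Mesablishvili, Pure morphisms of commutative rings are effective descent morphisms for modules -- a new proof, \emph{Theory Appl. Categ.} 7 (2000), 38--42.

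\bibitem{Mil} J. Milnor, \emph{Introduction to algebraic $K$-theory}, Princeton University Press, 1971.

\bibitem{NRS} A. Neeman, A. Ranicki and A. Schofield, Representations of algebras as universal localizations, \emph{Math. Proc. Cambridge Philos. Soc.} 136 (2004), 105--117.

\bibitem{Oli} J.-P. Olivier, Descente par morphismes purs, \emph{C. R. Acad. Sci. Paris} 271 (1970), A821--A823.

\bibitem{Rot} J. J. Rotman, \emph{An introduction to the theory of groups}, 4th ed., Springer, 1995.

\bibitem{Ven} J. Venken, Non effectivit\'e de la descente de modules plats par un morphisme fini d'anneaux locaux artiniens, \emph{C. R. Acad. Sci. Paris} 272 (1971), A1553--A1554.

\bibitem{Vor} N. N. Vorob'ev, Consistent families of measures and their extensions, \emph{Theory Probab. Appl.} 7 (1962), 147--163.

\end{thebibliography}

\end{document}
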